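\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\mathcal P}
\newcommand{\nl}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title[Overdetermined problems for polygons with many sides]{Overdetermined Problems and a Riesz-type Inequality for Polygons with Many Sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonacini, Cristoferi and Topaloglu conjectured that regular polygons are the only stationary polygons of a Riesz-type energy, under an area or a perimeter constraint, and proved it for triangles and quadrilaterals. Under the perimeter constraint we prove the conjecture for all admissible kernels and all $N\geq N_0$, where $N_0$ is an absolute constant. A polygonal Riesz inequality at fixed perimeter follows. Under the area constraint we consider the Riesz kernels $r^{-\alpha}$, $0<\alpha<2$, and show that a stationary convex polygon with short sides is regular. If $\alpha<1$, this applies to every stationary convex polygon with sufficiently many sides.
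\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the stationary points, among polygons, of the nonlocal energy
\[
\nl(E)=\int_E\int_E K(|x-y|)\dd x\dd y,\qquad E\subset\R^2 .
\]
As in \cite{BCT}, we call a kernel admissible if
\begin{itemize}
\item[(K1)] $K$ is nonnegative and of class $C^1$ on $(0,\infty)$;
\item[(K2)] $K$ is strictly decreasing;
\item[(K3)] $rK(r)$ is integrable on $(0,1)$.
\end{itemize}
The main examples are the Riesz kernels $K(r)=r^{-\alpha}$, $0<\alpha<2$. By Riesz's rearrangement inequality the disk maximizes $\nl$ at fixed area. For Riesz kernels the disk is also the only stationary set, that is, the only set whose potential
\[
v_E(x)=\int_E K(|x-y|)\dd y
\]
is constant on the boundary; see \cite{GPSY}.

To formulate the analogous question for polygons, let $\p$ be a simple polygon with vertices $P_0,\dots,P_{N-1}$ in counterclockwise order. With indices modulo $N$, we denote by
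\begin{itemize}
\item $e_j$ the side from $P_j$ to $P_{j+1}$, and by $\ell_j$ its length;
\item $\beta_j\in(-\pi,\pi)$ the exterior angle at $P_j$, and by $t_j$ the number $\tan(\beta_j/2)$;
\item $s$ the arclength on $\partial\p$, and by $v$ the potential $v_\p$.
\end{itemize}
A polygon can be perturbed by sliding a side parallel to itself or by tilting it about its midpoint. By \cite[Theorem~3.5]{BCT}, $\p$ is stationary for these perturbations under the area constraint if and only if, for some constant $\bar v$,
\begin{equation}\label{eq:area}
\int_{e_j}(v-\bar v)\,\varphi\dd s=0\qquad\text{for all $j$ and all affine functions $\varphi$.}
\end{equation}
Under the perimeter constraint the condition is that, for some $\sigma>0$,
\begin{equation}\label{eq:per}
\int_{e_j}v\,\varphi\dd s=\sigma\bigl(t_j\varphi(P_j)+t_{j+1}\varphi(P_{j+1})\bigr)\qquad\text{for all $j$ and all affine functions $\varphi$.}
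\end{equation}
Constant functions correspond to sliding, and functions vanishing at the midpoint to tilting.

Bonacini, Cristoferi and Topaloglu \cite{BCT} proved that each of the overdetermined problems \eqref{eq:area} and \eqref{eq:per} characterizes the regular polygon when $N=3,4$, and conjectured the same for every $N$. Bogosel, Bucur and Fragal\`a \cite{BBF} proved rigidity for \eqref{eq:area} when the support of the kernel is so small that each boundary point sees at most two consecutive sides. They also showed that the conjecture on \eqref{eq:area} cannot hold for all kernels: for every even $N\geq6$ there are kernels for which the regular $N$-gon does not maximize $\nl$ at fixed area. We are not aware of any previous rigidity result for Riesz kernels with $N\geq5$, under either constraint.

Our first result shows that at fixed perimeter, and with many sides, no kernel breaks the symmetry.

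\begin{theorem}\label{thm1}
There is an absolute constant $N_0$ such that, for every admissible kernel and every $N\geq N_0$, the regular $N$-gon is the unique maximizer of $\nl$, up to rigid motions, among simple polygons with at most $N$ sides and given perimeter.
\end{theorem}

Our main results concern the two overdetermined problems.

\begin{theorem}\label{thm2}
Let $K(r)=r^{-\alpha}$, and let $\p$ be a convex $N$-gon satisfying \eqref{eq:area}.
\begin{itemize}
\item[(i)] If $0<\alpha<1$, there is $N_\alpha$ such that $\p$ is regular whenever $N\geq N_\alpha$.
\item[(ii)] If $0<\alpha<2$, there is $\varepsilon_\alpha>0$ such that $\p$ is regular whenever $\max_j\ell_j\leq\varepsilon_\alpha\operatorname{Per}(\p)$.
\end{itemize}
The constants $N_\alpha$ and $\varepsilon_\alpha$ depend only on $\alpha$.
\end{theorem}

\begin{theorem}\label{thm3}
There is an absolute constant $N_0$ such that, for every admissible kernel and every $N\geq N_0$, a simple $N$-gon satisfying \eqref{eq:per} is regular.
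\end{theorem}

Thus the conjecture of \cite{BCT} on \eqref{eq:per} holds, in the generality in which it was stated, for all but finitely many $N$. In Theorem~\ref{thm2}(ii) the sides are not assumed to be comparable to one another. In particular, for each Riesz kernel the disk has a Hausdorff neighborhood, independent of $N$, in which every stationary convex polygon is regular.

Overdetermined problems of this kind were introduced by Fragal\`a and Velichkov \cite{FV}, for the torsional rigidity and the first Dirichlet eigenvalue of triangles. The case of the perimeter functional is solved in \cite{BCT2}, and the torsional rigidity of convex polygons is the subject of \cite{Tor}. The P\'olya--Szeg\H{o} conjecture on the first eigenvalue was proved for convex polygons with many sides in \cite{CGHL}. The eigenvalue and torsion conjectures were then settled in full in \cite{Wang,BBF2,Li}. These last four works concern optimal polygons.

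For a polygon which is merely stationary there are two difficulties. First, no energy bound is available, so the polygon need not be close to a disk and its vertices could cluster. Second, even near the disk, the continuous problem does not see how the vertices are distributed along the circle.

The main ingredient for Theorem~\ref{thm2} is a coercivity inequality for piecewise parabolic functions on a nonuniform partition of the circle (Proposition~\ref{prop:coercive}). It controls the radial displacement and the spacing of the vertices simultaneously. We prove it by writing the linearized operator as a superposition of resolvents, for each of which the inequality reduces to one involving two adjacent arcs. It requires a bound on the ratio of adjacent arcs, and stationarity provides a bound which is just good enough. The inequality may be seen as a nonlocal relative of the uniqueness theorems for splines with free knots \cite{BCSW}. The expansion of the potential around the disk is of the type used in \cite{FFMMM}. For Theorem~\ref{thm3} we control the short-range part of the kernel by local reflections, and the long-range part by comparison with the regular polygon.

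We do not settle the conjectures completely. The thresholds are obtained by compactness and are not explicit, so the intermediate values of $N$ remain open. Under the area constraint we do not treat nonconvex polygons, and for $1\leq\alpha<2$ we do not exclude stationary polygons with many sides, some of which are long.

\medskip\noindent\textit{Structure of the paper.}
Section~\ref{sec:prelim} contains the tools common to both constraints. Parts (ii) and (i) of Theorem~\ref{thm2} are proved in Sections~\ref{sec:short} and~\ref{sec:many}. Theorems~\ref{thm3} and~\ref{thm1} are proved in Section~\ref{sec:per}. An elementary inequality is checked in Appendix~\ref{app}.

\section{Stationarity conditions and limit shapes}\label{sec:prelim}

We identify $\R^2$ with $\mathbb C$ and set $\T=\R/2\pi\Z$. The letters $c,C$ denote positive constants, which depend only on $\alpha$ in the area problem and are absolute in the perimeter problem. We write $A\asymp B$ if $cB\leq A\leq CB$. When arguing along a sequence of polygons we omit the index of the sequence and pass to subsequences freely.

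Unless otherwise stated, polygons have perimeter $2\pi$. This is no restriction, since Riesz kernels are homogeneous and the class of admissible kernels is invariant under dilations. In the perimeter problem we also multiply $K$ by a constant so that, by the layer cake formula and (K3),
\begin{equation}\label{eq:cake}
K(r)=\int_{(0,4]}\rho^{-2}\mathbf 1_{\{r<\rho\}}\dd\mathfrak m(\rho)\qquad(0<r<4)
\end{equation}
for a probability measure $\mathfrak m$. Then $v=\int v_\rho\dd\mathfrak m(\rho)$ on $\p$, where $v_\rho(x)=\rho^{-2}|\p\cap B_\rho(x)|$.

Let $\tau=e^{\ii\vartheta}$ be the unit tangent and $\nu$ the outer normal on $\partial\p$. If $x$ is interior to a side, translating $\p$ parallel to that side gives
\begin{equation}\label{eq:dv}
\partial_sv(x)=-\int_{\partial\p}K(|x-y|)\sin\bigl(\vartheta(y)-\vartheta(x)\bigr)\dd s(y).
\end{equation}
The side containing $x$ does not contribute to this integral.

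Limit shapes will be identified by the following known consequence of continuous Steiner symmetrization; compare \cite{CHVY,GPSY}.

\begin{lemma}\label{lem:disk}
Let $\Omega$ be a convex body, and let $K\geq0$ be nonincreasing and satisfy \textup{(K3)}. Then $\Omega$ is a disk in each of the following cases:
\begin{itemize}
\item[(a)] $K$ is strictly decreasing and $v_\Omega$ is constant on $\partial\Omega$;
\item[(b)] $\partial\Omega$ is of class $C^2$, with curvature $\kappa$, and $\sigma\kappa-v_\Omega$ is constant on $\partial\Omega$ for some $\sigma>0$.
\end{itemize}
\end{lemma}

\begin{proof}
In arbitrary orthogonal coordinates write $\Omega=\{f_-(x)\leq y\leq f_+(x)\}$, and set $f=(f_++f_-)/2$. Let $G_{x,x'}(d)$ be the interaction of the vertical slices at $x\neq x'$, placed so that the heights of their centers differ by $d$. It is symmetric in $x,x'$ and even in $d$. For $d>0$ we have $G'_{x,x'}(d)\leq0$, strictly if $K$ is strictly decreasing. Hence
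\[
J:=\int\bigl(v_\Omega(x,f_+)-v_\Omega(x,f_-)\bigr)f\dd x
=\frac12\iint\bigl(f(x)-f(x')\bigr)G'_{x,x'}\bigl(f(x)-f(x')\bigr)\dd x\dd x'\leq0 .
\]
In case (a) we have $J=0$, so $f$ is constant. In case (b) an integration by parts gives
\[
J=\sigma\int\Bigl(\frac{f_+'}{\sqrt{1+f_+'^2}}+\frac{f_-'}{\sqrt{1+f_-'^2}}\Bigr)f'\dd x ,
\]
the bracket tending to zero at both endpoints. This is positive unless $f$ is constant. In both cases $\Omega$ has an axis of symmetry in every direction, and is therefore a disk.
\end{proof}

\begin{lemma}\label{lem:fat}
A polygon satisfying \eqref{eq:per} is convex and contains a disk of radius $c$. A convex polygon satisfying \eqref{eq:area} with $K(r)=r^{-\alpha}$ also contains a disk of radius $c$.
\end{lemma}

\begin{proof}
Since $v>0$, condition \eqref{eq:per} gives $t_j>0$ for all $j$, so $\p$ is convex. In both cases place a diameter of $\p$ on $[0,d]\times\{0\}$, where $2\leq d\leq\pi$. It suffices to bound the vertical width $w$ from below.

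\step{Perimeter constraint.} Take $\varphi=x_k\nu_k$ on each side and sum. Since $t_j(\nu_{j-1}+\nu_j)=\tau_{j-1}-\tau_j$, where $\nu_j,\tau_j$ are the normal and tangent of $e_j$, we obtain for the coordinates $k=1,2$
\[
\int_{\partial\p}v\,x_k\nu_k\dd s=\sigma\int_{\partial\p}\tau_k^2\dd s .
\]
Put $A=\int\min\{1,w/\rho\}\dd\mathfrak m$. Clearly $v\leq CA$, so the identity for $k=1$ yields $\sigma\leq CAw$.

If $x\in\partial\p$ and $d/4\leq x_1\leq3d/4$, the vertical chord through $x$ has length at least $w/8$. Then $\p\cap B_\rho(x)$ contains a triangle with one side of length $c\min\{w,\rho\}$ along this chord, and one side of length $c\rho$ directed from $x$ to the origin. Thus $v(x)\geq cA$. As $x_2\nu_2\geq0$ on $\partial\p$, the identity for $k=2$ gives $cAw\leq2w\sigma\leq CAw^2$, that is, $w\geq c$.

\step{Area constraint.} By \eqref{eq:area}, $\int_{\partial\p}v(x_1\nu_1-x_2\nu_2)\dd s=0$. So $\nl$ is stationary under the maps $\operatorname{diag}(e^t,e^{-t})$. In terms of $\Gamma_\p(z)=|\p\cap(\p+z)|$ this reads
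\[
\int_0^{2\pi}\cos2\phi\int_0^\infty\Gamma_\p(re^{\ii\phi})\,r^{1-\alpha}\dd r\dd\phi=0 .
\]
Suppose that $w\to0$ along a sequence. Then $Q=\operatorname{diag}(1,1/w)\p$ converges to a convex body, and $\Gamma_\p(wz)=w\,\Gamma_Q(wz_1,z_2)$. The inner integral divided by $w^{3-\alpha}$ therefore tends to a positive constant times $|\sin\phi|^{\alpha-2}$, and it stays bounded where $\cos2\phi<0$. Fatou's lemma gives $\int_0^{2\pi}\cos2\phi\,|\sin\phi|^{\alpha-2}\dd\phi\leq0$. This is false for $\alpha<2$.
\end{proof}

Consequently, for these polygons the distance between two boundary points is comparable to their distance along $\partial\p$, and $\beta_j\leq\pi-c$. Moreover, sequences of such polygons converge, up to translations, to convex bodies. We also note that, if $\ell_{j-1}\asymp\ell_j$ and $\beta_j\leq\kappa\ell_j$ for all $j$, then
\begin{equation}\label{eq:turn}
\text{an arc of length $r$ which starts on $e_j$ has total turning at most } C\kappa(r+\ell_j).
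\end{equation}

\section{Overdetermined problem under area constraint: short sides}\label{sec:short}

In this section $K(r)=r^{-\alpha}$ with $0<\alpha<2$, and $\p$ is convex and satisfies \eqref{eq:area}.

\subsection{Comparison of adjacent sides}
Let $\Omega$ be a convex body with a unique supporting line at $x\in\partial\Omega$. We use coordinates $y$ with origin at $x$, first axis along the tangent, and $\Omega\subset\{y_2\geq0\}$, and we set
\begin{equation}\label{eq:g}
g_\Omega(x)=\alpha\int_{\partial\Omega}y_1|y|^{-\alpha-2}\dd y_2\in(-\infty,+\infty].
\end{equation}
The integral is well defined because $y_1\dd y_2\geq0$ near $x$. By \eqref{eq:dv}, $g:=g_\p$ equals $-\partial_s^2v$ inside each side.

For $0<t<1$ we write $g(j+t)$ for the value of $g$ at $(1-t)P_j+tP_{j+1}$. Let $W(t)=t(1-t)^2$. As $W''$ is affine, two integrations by parts and \eqref{eq:area} give
\begin{equation}\label{eq:vertex}
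\ell_j^2\int_0^1g(j+t)W(t)\dd t=\bar v-v(P_j)=\ell_{j-1}^2\int_0^1g(j-t)W(t)\dd t .
\end{equation}
There are no other boundary terms, since $g=O(r^{-\alpha})$ at distance $r$ from a vertex.

\begin{lemma}\label{lem:ratio}
Suppose that $\p\to\Omega$ along a sequence, and that $e_{j-1}\cup e_j$ shrinks to a point $x_0$ at which $\Omega$ has a unique supporting line and $g_\Omega(x_0)>0$. Then eventually $1/8\leq\ell_j/\ell_{j-1}\leq8$, and $g$ is bounded below on these two sides by a positive constant.
\end{lemma}

\begin{proof}
Fix a small $\varepsilon>0$, and let $x\in e_{j-1}\cup e_j$. For $\eta$ small, the part of $\partial\p$ near $x$ is eventually a graph over $|y_1|\leq\eta$ with slope at most $\varepsilon$. Decreasing $\eta$, we may assume that the contribution of the rest of $\partial\p$ to \eqref{eq:g} converges to a positive number, uniformly in $x$. The graph contributes
\[
(1+O(\varepsilon^2))\sum_k\beta_k\bigl(|y_1(P_k)|^{-\alpha}-\eta^{-\alpha}\bigr),
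\]
where the sum runs over its vertices. Choose $\eta'$ with $(\eta'/\eta)^\alpha\leq\varepsilon$. The vertices with $|P_k-P_j|>\eta'$ contribute to the sum a nonnegative amount, whose oscillation in $x$ tends to zero. Therefore
\begin{equation}\label{eq:gsum}
g(x)=(1+O(\varepsilon))\Bigl(A+\sum_{|P_k-P_j|\leq\eta'}\beta_k\,|s(x)-s(P_k)|^{-\alpha}\Bigr),
\end{equation}
where $A$ is independent of $x$ and bounded away from zero. This proves the lower bound on $g$.

Suppose now that the ratio of the shorter side to the longer one is $\delta\leq1/8$, and take the longer side as unit of length. We compare the contributions of each term in \eqref{eq:gsum} to the two integrals in \eqref{eq:vertex}. For the constant $A$, and for a vertex at or beyond the far end of the longer side, the longer side receives at least $\delta^{-2}$ times as much as the shorter one. For $P_j$ the factor is $\delta^{\alpha-2}$. Any other vertex lies in the direction of the shorter side, at a distance $d\geq\delta$ from $P_j$. Its contributions to the longer and to the shorter side, divided by $\beta_kd^{-\alpha}$, are
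\begin{gather*}
\int_0^1\frac{W(t)\dd t}{(1+t/d)^{\alpha}}\geq\int_0^1\frac{W(t)\dd t}{(1+t/\delta)^2}\geq\delta^2\int_0^1\frac{W(t)\dd t}{(t+1/8)^2}=\delta^2\Bigl(\frac{99}{64}\log9-\frac{23}8\Bigr)>0.52\,\delta^2,\\
\delta^2\int_0^1\frac{W(t)\dd t}{(1-\delta t/d)^{\alpha}}\leq\delta^2\int_0^1\frac{W(t)\dd t}{(1-t)^2}=0.5\,\delta^2 .
\end{gather*}
So every term favors the longer side by a factor at least $\min\{8^{2-\alpha},1.04\}>1$. For small $\varepsilon$ this contradicts \eqref{eq:vertex}.
\end{proof}

\subsection{A coercivity inequality on the circle}
Let $k(s)=|2\sin(s/2)|^{-\alpha}$ and
\[
Lu(\phi)=\int_{-\pi}^{\pi}k(s)\bigl(u(\phi)-u(\phi+s)\bigr)\dd s .
\]
The eigenvalue of $L$ on $e^{\ii n\phi}$ is $\lambda_n=\int_{-\pi}^\pi k(s)(1-\cos ns)\dd s$.

Consider a partition of $\T$ into arcs $(\phi_j,\phi_{j+1})$ of lengths $h_j$, and put
\[
h=\max_jh_j,\qquad D=1-h^{-1}\min_jh_j .
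\]
Let $\Pi$ be the orthogonal projection in $L^2(\T)$ onto the functions which are affine on each arc. These functions may jump at the nodes $\phi_j$.

\begin{proposition}\label{prop:coercive}
Assume that $h\leq c$ and that $1/70\leq h_j^2/h_{j-1}^2\leq70$ for all $j$. Let $U$ be continuous on $\T$, with $U''=1$ inside each arc, and suppose that $p=\Pi U$ is orthogonal to $1$, $\cos\phi$ and $\sin\phi$. Then
\begin{equation}\label{eq:coercive}
\langle(L-\lambda_1)U,p\rangle\geq c\|p\|_2^2\qquad\text{and}\qquad\|p\|_2\geq c\,h^3D .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: decomposition of $L$.} By \cite[(5.13.2)]{DLMF},
\[
k(s)=\frac1{\pi\Gamma(\alpha)}\int_0^\infty\bigl|\Gamma(\tfrac\alpha2+\ii m)\bigr|^2\cosh\bigl(m(\pi-s)\bigr)\dd m\qquad(0<s<2\pi).
\]
Moreover
\[
\int_0^{2\pi}\cosh\bigl(m(\pi-s)\bigr)(1-\cos ns)\dd s=\frac{2\sinh\pi m}{m}\,\frac{n^2}{n^2+m^2}.
\]
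Hence, on Lipschitz functions, $L=\int_0^\infty L_m\dd\mu(m)$ for a positive measure $\mu$, where $L_m$ is the operator with symbol $n^2/(n^2+m^2)$. We shall prove that
\begin{equation}\label{eq:perm}
\langle L_mU,p\rangle\geq0\quad\text{for all }m,\qquad
\langle L_mU,p\rangle\geq(1-Cmh)\langle L_mp,p\rangle\quad\text{if }mh\leq1 .
\end{equation}
Since $\lambda_2>\lambda_1$, we can fix $M$ with $\lambda':=\int_0^M\frac4{4+m^2}\dd\mu>\lambda_1$. As $p$ has only frequencies $|n|\geq2$, \eqref{eq:perm} gives $\langle LU,p\rangle\geq(1-CMh)\lambda'\|p\|_2^2$. Together with $\langle U,p\rangle=\|p\|_2^2$, this yields the first inequality in \eqref{eq:coercive}.

\step{Step 2: reduction to step functions.} Multiplying the variable by $m$ and the function $U$ by $m^2$, we may assume $m=1$. The $j$-th arc then has half-length $x_j=mh_j/2$, and we use on it a coordinate $t\in(-x_j,x_j)$. Write $\langle f,f'\rangle_*=\langle L_1f,f'\rangle$. We have
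\begin{equation}\label{eq:dual}
\|f\|_*^2=\max_{y\in H^1}\int\bigl(2fy'-y'^2-y^2\bigr).
\end{equation}
Put
\[
a(x)=\frac{x^2}3,\qquad b(x)=x\coth x-1,\qquad T(x)=\tanh x,\qquad\omega(x)=\frac x{b(x)} ,
\]
and regard $a,b$ also as step functions, with values $a(x_j),b(x_j)$.

Let $\bar U$ be the continuous piecewise affine interpolant of $U$. On an arc of half-length $x$ we have $U-\bar U=(t^2-x^2)/2$, so $p=\bar U-a$. Since $p$ is affine there, $L_1p$ is a combination of $\cosh t$ and $\sinh t$. The function $(t^2-x^2)/2+b(x)$ is orthogonal to both on $(-x,x)$. Therefore
\begin{equation}\label{eq:ab}
\langle L_1U,p\rangle=\langle\bar U-b,\bar U-a\rangle_*=\Bigl\|\bar U-\frac{a+b}2\Bigr\|_*^2-\frac14\|a-b\|_*^2 .
\end{equation}

\step{Step 3: estimates in terms of jumps.} Let $[f]_j$ be the jump of $f$ at the $j$-th node, and let $T_j=T(x_j)$, $\omega_j=\omega(x_j)$. We claim that
\begin{align}
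\|f\|_*^2&\leq\sum_j\frac{[f]_j^2}{T_{j-1}+T_j}&&\text{if $f$ is constant on each arc,}\label{eq:upper}\\
\|f\|_*^2&\geq\sum_j\frac{[f]_j^2}{\omega_{j-1}+\omega_j}&&\text{if $f$ is affine on each arc.}\label{eq:lower}
\end{align}
On $(-x,x)$, the least value of $\int(y'^2+y^2)$ with $y(x)=1$ is $2\tanh x$ among even functions and $2\coth x$ among odd functions. Thus $\int(y'^2+y^2)\geq T(x)\bigl(y(-x)^2+y(x)^2\bigr)$ for every $y$. For a step function $\int fy'=-\sum_j[f]_jy_j$, where $y_j$ are the nodal values, and \eqref{eq:upper} follows from \eqref{eq:dual}.

For \eqref{eq:lower}, prescribe the values $y_j$ and take $y$ on each arc to be a combination of $\sinh t$ and $\cosh t-x^{-1}\sinh x$. Then $y$ has zero mean on each arc, so again $\int fy'=-\sum_j[f]_jy_j$. Normalized by $y(x)=1$, these two functions have energies $2\coth x$ and $2\omega(x)$. Also $\coth x\leq\omega(x)$, because $2x\leq\sinh2x$. So the energy of $y$ is at most $\sum_j(\omega_{j-1}+\omega_j)y_j^2$, and optimizing in $y_j$ proves \eqref{eq:lower}.

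\step{Conclusion.} By \eqref{eq:ab}, \eqref{eq:upper} and \eqref{eq:lower},
\[
4\langle L_1U,p\rangle\geq\sum_j\Bigl(\frac{[a+b]_j^2}{\omega_{j-1}+\omega_j}-\frac{[a-b]_j^2}{T_{j-1}+T_j}\Bigr).
\]
Each term is nonnegative by Lemma~\ref{lem:elem}. This is the first part of \eqref{eq:perm}.

If $mh\leq1$, then $|[a-b]_j|\leq Cx_j^2|[a]_j|$, $T_j\asymp x_j$ and $\omega_j\asymp1/x_j$. Hence
\[
\|a-b\|_*^2\leq C\sum_jx_j^3[a]_j^2\leq C(mh)^2\|p\|_*^2 .
\]
Since $\langle L_1U,p\rangle=\|p\|_*^2+\langle a-b,p\rangle_*$, the second part of \eqref{eq:perm} follows.

Finally, in the original variable $[p]_j=(h_{j-1}^2-h_j^2)/12$. As $p$ is affine on each arc and adjacent arcs are comparable,
\[
h^3D\leq\sum_j|h_j^3-h_{j-1}^3|\leq C\sum_jh_j|[p]_j|\leq C\|p\|_1\leq C\|p\|_2 .\qedhere
\]
\end{proof}

\subsection{Regular polygons via linearization}

\begin{proof}[Proof of Theorem~\ref{thm2}\textup{(ii)}]
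Consider a sequence of convex polygons satisfying \eqref{eq:area} with $\max_j\ell_j\to0$. We show that they are eventually regular.

\step{Step 1: normalization.} The potentials converge uniformly, and $v=\bar v$ somewhere on each side. By Lemma~\ref{lem:disk}(a) the limit is a unit disk, which we center at $0$. For a disk the integrand in \eqref{eq:g} is nonnegative, so Lemma~\ref{lem:ratio} gives $1/8\leq\ell_j/\ell_{j-1}\leq8$ for all $j$.

In polar coordinates about an interior point $x_0$, write $\partial\p=\{r=e^{u(\phi)}\}$. The vertices define a partition of $\T$. Let $U$ agree with $u$ at the nodes and satisfy $U''=1$ on each arc, and let $p=\Pi U$.

The vector $\int pe^{\ii\phi}\dd\phi$ depends continuously on $x_0$. It converges, uniformly for $|x_0|\leq1/2$, to the vector $\int ue^{\ii\phi}\dd\phi$ computed for the disk, which is a negative multiple of $x_0$. By Brouwer's theorem it vanishes for some $x_0\to0$. We take this point as origin, and dilate $\p$ so that $\int p=0$. Then $\varepsilon:=\|u\|_\infty\to0$, and $h_j/\ell_j\to1$ uniformly. So Proposition~\ref{prop:coercive} applies.

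The boundary is convex and lies in the annulus $e^{-\varepsilon}\leq r\leq e^\varepsilon$. Moreover $u''=1+u'^2$ on each arc. Hence
\begin{equation}\label{eq:ubounds}
|u'|+h\leq C\sqrt\varepsilon,\qquad|u-U|\leq C\varepsilon^2,\qquad|u'-U'|\leq C\varepsilon^{3/2}.
\end{equation}

\step{Step 2: the equation.} Let $v_0$ be the boundary value of the potential of the unit disk, and put $\gamma=2-\alpha$. Polar coordinates at a boundary point give $\gamma v_0=\int_0^\pi(2\sin t)^\gamma\dd t=\lambda_1$. As a function of $\phi$, the boundary value of $v$ is
\[
v=e^{\gamma u}(v_0-Lu+Q),\qquad Q(\phi)=\int_{-\pi}^\pi\Psi\bigl(s,u(\phi+s)-u(\phi)\bigr)\dd s,
\]
where
\[
\Psi(s,d)=k(s)\int_0^d\Bigl[e^{(2-\alpha/2)z}\Bigl(1+\frac{\sinh^2(z/2)}{\sin^2(s/2)}\Bigr)^{-\alpha/2}-1\Bigr]\dd z .
\]
For $|d|\leq|s|\leq4$ we have
\begin{equation}\label{eq:Psi}
|\Psi|+|s\,\partial_s\Psi|+|d\,\partial_d\Psi|\leq Ck(s)\,|d|\,\bigl(|d|+d^2/s^2\bigr).
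\end{equation}

Parametrize the $j$-th arc affinely by $t\in[0,1]$. Condition \eqref{eq:area} says that $v-\bar v$ is orthogonal in $L^2(\mathrm dt)$ to
\begin{equation}\label{eq:tests}
e^{3u}\cos(h_jt)=1+O(\varepsilon)\qquad\text{and}\qquad e^{3u}h_j^{-1}\sin(h_jt)=t+O(\varepsilon).
\end{equation}
Let $\Pi_uf$ be the piecewise affine function for which $f-\Pi_uf$ is orthogonal to \eqref{eq:tests} on each arc. Then $\Pi_uv=\bar v$, and $\Pi_u-\Pi$ has norm $O(\varepsilon)$ on $L^\infty$. Define
\begin{equation}\label{eq:R}
\begin{split}
R&:=\Pi_uv-v_0+\Pi(L-\lambda_1)U\\
&\phantom{:}=\Pi\bigl[v_0(e^{\gamma u}-1-\gamma u)-(e^{\gamma u}-1)Lu+e^{\gamma u}Q+(L-\lambda_1)(U-u)\bigr]+(\Pi_u-\Pi)(v-v_0).
\end{split}
\end{equation}
Testing the first line with $p$, which has zero mean, and using \eqref{eq:coercive}, we get
\begin{equation}\label{eq:main}
c\,h^3D\leq\|p\|_2\leq C\osc R .
\end{equation}

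\step{Step 3: a rough bound.} Let $\Lambda(r)=\int_{-\pi}^\pi k(s)\min\{1,|s|/r\}\dd s$. Since $\alpha<2$, we have $r\Lambda(r)\to0$ as $r\to0$.

By \eqref{eq:ubounds}, the increments of $u$ satisfy $|d|\leq C\min\{\varepsilon,\sqrt\varepsilon|s|\}$. So $Lu$ and $v-v_0$ are $O(\varepsilon\Lambda(\sqrt\varepsilon))$, while $Q$ and $L(U-u)$ are $O(\varepsilon^2\Lambda(\sqrt\varepsilon))$. By \eqref{eq:R} and \eqref{eq:main},
\[
\|p\|_2\leq C\varepsilon^2\Lambda(\sqrt\varepsilon)=o(\varepsilon^{3/2}).
\]
On the other hand $|u|\geq\varepsilon/2$ on an arc of length $c\sqrt\varepsilon$, and $|u-p|\leq C\varepsilon^2+h^2/12$. If $\varepsilon\geq h^2$ we would get $\|p\|_2\geq c\varepsilon^{5/4}$, a contradiction. Therefore $\varepsilon\asymp h^2$ and $\|p\|_2=o(h^3)$, and $D\to0$ by \eqref{eq:main}. All arcs are now comparable, so $\|p\|_\infty\leq Ch^{-1/2}\|p\|_2$ and
\begin{equation}\label{eq:delta}
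\delta:=D+h^{-2}\|p\|_\infty\leq Ch^{-3}\|p\|_2\to0 .
\end{equation}

\step{Step 4: comparison with the regular polygon.} Let $h_*=2\pi/N$. Let $\p_*$ be the regular $N$-gon whose nodes are $jh_*$, with $u_*=h_*^2/12$ at the nodes; starred symbols refer to it. By symmetry, $R_*$ is constant. Let $\Theta$ be the piecewise affine map of $\T$ which sends $jh_*$ to $\phi_j$, so that $\Theta'=1+O(\delta)$.

Since $u(\phi_j)=p(\phi_j+)+h_j^2/12$, the nodal values of $u\circ\Theta$ and $u_*$ differ by $O(\delta h^2)$. In the variable $t$ we have
\[
u_{tt}=h_j^2+u_t^2,\qquad(u-U)_{tt}=u_t^2,\qquad u_t=O(h^2).
\]
Subtracting the same equations for $\p_*$, we find that on each arc, in the norm of $C^1([0,1])$,
\[
u\circ\Theta-u_*=O(\delta h^2),\qquad(u-U)\circ\Theta-(u_*-U_*)=O(\delta h^4).
\]
In particular, the functions \eqref{eq:tests} differ from their starred versions by $O(\delta h^2)$. The same is then true of the operator $\Pi_u$, written in the variable $t$, whereas $\Pi$ is unchanged.

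In the integrals defining $L$ and $Q$, substitute $\phi=\Theta(x)$ and $\phi+s=\Theta(y)$. Then $s=(1+O(\delta))(y-x)$ and $\mathrm ds=(1+O(\delta))\dd y$. The increments of $u\circ\Theta$ and $u_*$ between $x$ and $y$ differ by at most $C\delta\min\{h^2,h|x-y|\}$. For $u-U$ the same bound holds with an extra factor $h^2$. Using also \eqref{eq:Psi}, we conclude that, after composition with $\Theta$,
\begin{itemize}
\item $Lu$ and $v$ differ from their starred versions by $O(\delta h^2\Lambda(h))$;
\item $Q$ and $L(U-u)$ differ from their starred versions by $O(\delta h^4\Lambda(h))$.
\end{itemize}
Inserting these bounds in the second line of \eqref{eq:R} gives $|R\circ\Theta-R_*|\leq C\delta h^4\Lambda(h)$. By \eqref{eq:main} and \eqref{eq:delta},
\[
\delta\leq Ch\Lambda(h)\,\delta .
\]
Since $h\Lambda(h)\to0$, eventually $\delta=0$. Then the nodes are equally spaced and $u$ takes the same value at all of them, so $\p$ is regular.
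\end{proof}

\section{Overdetermined problem under area constraint: many sides}\label{sec:many}

In this section $0<\alpha<1$. Part (i) of Theorem~\ref{thm2} follows at once from part (ii) and the next proposition, which gives $\ell_j\leq C/N$ for all $j$.

\begin{proposition}\label{prop:harnack}
Every convex polygon satisfying \eqref{eq:area} has $\max_j\ell_j\leq C\min_j\ell_j$.
\end{proposition}

For $\alpha<1$, the gradients $\nabla v(x)=\alpha\int_\p(y-x)|y-x|^{-\alpha-2}\dd y$ are bounded and equicontinuous, and they converge uniformly when $\p\to\Omega$. By Lemma~\ref{lem:fat},
\begin{equation}\label{eq:normal}
-n\cdot\nabla v(x)\geq c\quad\text{if $n$ is the outer unit normal to a supporting line at $x\in\partial\p$.}
\end{equation}
The potential need not be concave along a side, but it has the following property.

\begin{lemma}\label{lem:pos}
Let a convex body $\Omega$ have a unique supporting line at $x\in\partial\Omega$, and suppose that $\nabla v_\Omega(x)$ is normal to it. Then $g_\Omega(x)>0$.
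\end{lemma}

\begin{proof}
In the coordinates of \eqref{eq:g}, the part of $\partial\Omega$ in $\{y_2>0\}$ consists of the points $(z,1)/F(z)$, $z\in\R$, where $F(z)$ is the gauge of $\Omega$ at $(z,1)$. The function $F$ is finite, positive and convex, and it tends to infinity at both ends. With $\mathrm d\mu=F^{\alpha-1}(1+z^2)^{-1-\alpha/2}\dd z$, a direct computation gives
\[
\partial_1v_\Omega(x)=\frac\alpha{1-\alpha}\int_\R z\dd\mu,\qquad g_\Omega(x)=\alpha\int_\R zF'(z)\dd\mu .
\]
The first integral vanishes by assumption. So $g_\Omega(x)=\alpha\int z\bigl(F'(z)-F'(0+)\bigr)\dd\mu$, which is positive because $F'$ is nondecreasing and not constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:harnack}]
\emph{Step 1: a short side has short neighbors.} Otherwise, along a sequence $\p\to\Omega$, a side converges to a segment $e$ of positive length while an adjacent side shrinks to a point. Then $v_\Omega-\bar v$ vanishes at an endpoint of $e$, and it is orthogonal to the affine functions on $e$. By Lemma~\ref{lem:pos}, every interior critical point of $v_\Omega|_e$ is a strict local maximum. Hence $v_\Omega-\bar v$ is not identically zero and changes sign at most once on $e$. This contradicts the orthogonality.

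\step{Step 2: adjacent sides are comparable.} Suppose that a side shrinks to $x_0$ as $\p\to\Omega$. By Step~1, all sides meeting a small arc around it are short. By \eqref{eq:area}, $v-\bar v$ has two zeros on each side, so $\partial_sv$ vanishes at some point of the side. At that point $\nu=-\nabla v/|\nabla v|$, by \eqref{eq:normal}. The equicontinuity of $\nabla v$ then shows that $\Omega$ has a unique supporting line at $x_0$, normal to $\nabla v_\Omega(x_0)$.

Thus Lemmas~\ref{lem:pos} and~\ref{lem:ratio} apply. By compactness,
\begin{equation}\label{eq:comparable}
\ell_{j-1}\asymp\ell_j\quad\text{for all }j,\qquad g\geq c\quad\text{on all sufficiently short sides.}
\end{equation}

\step{Step 3: bounds for the angles.} Let $H(t)=(1-t)^2(1+2t)$. Let $n_j$ be the outer unit bisector at $P_j$, and put $A_j=-n_j\cdot\nabla v(P_j)\asymp1$. Integrating by parts as in \eqref{eq:vertex}, we can express the jump of $\partial_sv$ at $P_j$ as
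\begin{equation}\label{eq:angle}
2A_j\sin\frac{\beta_j}2=\ell_j\int_0^1g(j+t)H(t)\dd t+\ell_{j-1}\int_0^1g(j-t)H(t)\dd t .
\end{equation}
Let $Y$ be the arclength parametrization. Differentiating in $s$ the identity
\[
\nabla v(Y(s))=-\int_{-\pi}^\pi|Y(s)-Y(s+r)|^{-\alpha}\nu(s+r)\dd r,
\]
we obtain
\[
|g|\leq|\partial_s\nabla v|\leq C\Sigma,\qquad\Sigma(s):=\sum_k\beta_k|s-s(P_k)|^{-\alpha}.
\]
Let $\kappa=\max_j\beta_j/\ell_j$. By \eqref{eq:turn} and $\sum_k\beta_k=2\pi$, the mean of $\Sigma$ on any side is at most $C\kappa\eta^{1-\alpha}+C\eta^{-\alpha}$, for every $\eta>0$. By \eqref{eq:angle}, $\kappa$ obeys the same bound. Choosing $\eta$ small gives $\kappa\leq C$. Hence
\begin{equation}\label{eq:kappa}
\beta_j\leq C\ell_j,\qquad\int_0^1|g(j+t)|\dd t\leq C,\qquad|A_{j+1}-A_j|\leq C\ell_j .
\end{equation}

\step{Step 4: approximate symmetry of $g$.} Set
\[
M=1+\max_j\frac{|\ell_{j+1}-\ell_j|+|\beta_{j+1}-\beta_j|}{\ell_j^2}.
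\]
We want to bound $M$, so we may assume that it is large. Fix a short side $e_j$, write $\ell=\ell_j$, and let $d(x)=\dist(x,\Z)$. We claim that
\begin{equation}\label{eq:sym}
\begin{aligned}
|g(x+1)-g(x)|&\leq C\ell M^\alpha d(x)^{-\alpha}&&\text{for }j-1<x<j+1,\\
|g(\bar x)-g(x)|&\leq C\ell M^\alpha d(x)^{-\alpha}&&\text{for }j<x<j+1,\quad\bar x=2j+1-x .
\end{aligned}
\end{equation}
Let $\rho=\max\{c_1/M,C_1\ell\}$, with $c_1$ small and $C_1$ large. Using a smooth cutoff, write $K=K^\sh+K^\lo$, with $K^\sh$ supported in $\{r\leq\rho\}$ and $K^\lo$ in $\{r\geq\rho/2\}$. In the coordinates of \eqref{eq:g},
\[
g=-\int_{\partial\p}\partial_1\bigl(K(|y|)\bigr)\dd y_2,\qquad\partial_sg=\int_{\partial\p}\partial_1^2\bigl(K(|y|)\bigr)\dd y_2,
\]
and we split $g=g^\sh+g^\lo$ accordingly.

On $e_{j-1}\cup e_j\cup e_{j+1}$ the base point and the tangent vary by $O(\ell)$. By \eqref{eq:turn}, $|\mathrm dy_2|\leq C|y|\dd s$ where $|y|\geq c\rho$. So the oscillation of $g^\lo$ on these sides is at most
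\[
C\ell\int_{c\rho}^\infty r^{-\alpha-1}\dd r\leq C\ell M^\alpha .
\]
If $\rho=C_1\ell$, then $|g^\sh|\leq C\ell^{1-\alpha}d^{-\alpha}\leq C\ell M^\alpha d^{-\alpha}$, and \eqref{eq:sym} follows.

Suppose instead that $\rho=c_1/M$. Since $|1/\ell_{i+1}-1/\ell_i|\leq CM$, we have $\ell_i\asymp\ell$ for $|i-j|\leq c/(M\ell)$. For $c_1$ small, this range contains all sides which contribute to $g^\sh$. Within it, consecutive lengths and consecutive angles differ by at most $CM\ell^2$.

Parametrize the point of integration by $x\pm t$ in the index variable. Only the values $d(x)\leq t\leq C\rho/\ell$ contribute, and for them $|y|\asymp\ell t$ and $|\mathrm dy_2|\leq C\ell^2(1+t)\dd t$. So the integrands of $g^\sh$ and $\partial_xg^\sh$ are bounded, respectively, by
\[
C\ell^{1-\alpha}t^{-\alpha-1}(1+t)\qquad\text{and}\qquad C\ell^{1-\alpha}t^{-\alpha-2}(1+t).
\]
Suppose that the lengths and angles of the arc from $x$ to $x\pm t$ are changed by at most $\ell\Delta$. Then $y$ changes by $O(\Delta\ell t)$ and $\mathrm dy_2$ by $O(\Delta\ell^2(1+t))\dd t$. So each integrand changes by at most $C\Delta$ times its bound.

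For the shift $x\mapsto x+1$ we may take $\Delta=CM\ell$. For the reflection $x\mapsto\bar x$, which reverses the sign of $\partial_xg$, we may take $\Delta=CM\ell(1+t)$. Integration in $t$ gives
\[
|g^\sh(x+1)-g^\sh(x)|\leq CM\ell\rho^{1-\alpha}d^{-\alpha},\qquad
|\partial_xg^\sh(x)+\partial_xg^\sh(\bar x)|\leq CM\ell\rho^{1-\alpha}d^{-\alpha-1}.
\]
We integrate the second bound starting from the midpoint $j+\frac12$. As $M\rho^{1-\alpha}\leq M^\alpha$, this proves \eqref{eq:sym}.

\step{Conclusion.} Apply \eqref{eq:vertex} at $P_{j+1}$. By \eqref{eq:sym}, both integrals there equal
\[
\int_0^1g(j+t)W(t)\dd t+O(\ell M^\alpha),
\]
and the last integral is at least $c$ by \eqref{eq:comparable}. Hence $|\ell_{j+1}-\ell_j|\leq C\ell^2M^\alpha$, and likewise for $|\ell_j-\ell_{j-1}|$. Subtracting the identities \eqref{eq:angle} at $P_j$ and $P_{j+1}$, and using \eqref{eq:kappa} and \eqref{eq:sym}, we also get $|\beta_{j+1}-\beta_j|\leq C\ell^2M^\alpha$.

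By \eqref{eq:comparable} and \eqref{eq:kappa}, a side attaining the maximum in the definition of $M$ has length at most $C/M$, so these estimates apply to it. Therefore $M\leq CM^\alpha$, that is, $M\leq C$. It follows that $\sum_j|\log(\ell_{j+1}/\ell_j)|\leq C\sum_j\ell_j\leq C$.
\end{proof}

\section{Overdetermined problem under perimeter constraint}\label{sec:per}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Suppose that there is a sequence of nonregular polygons satisfying \eqref{eq:per}, with $N\to\infty$. The kernel may vary along the sequence, and is normalized as in \eqref{eq:cake}. We put $h=2\pi/N$.

\step{Step 1: all sides are comparable.} By Lemma~\ref{lem:fat}, $v\asymp1$ on $\partial\p$ and $t_j\asymp\beta_j$. Since $2\sigma\sum_jt_j=\int_{\partial\p}v\dd s$, also $\sigma\asymp1$.

Parametrize $\partial\p$ by the map $X\colon\T\to\R^2$ which is affine on each $I_j=[jh,(j+1)h]$, with $X(jh)=P_j$. With $V=v\circ X$, condition \eqref{eq:per} reads
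\begin{equation}\label{eq:flags}
\begin{aligned}
a_j^-&:=2\int_0^1V(jh+th)(1-t)\dd t=\frac{2\sigma t_j}{\ell_j},\\
a_j^+&:=2\int_0^1V(jh+th)\,t\dd t=\frac{2\sigma t_{j+1}}{\ell_j}.
\end{aligned}
\end{equation}
Thus $\beta_j\asymp\ell_j\asymp\ell_{j-1}$.

Next, $\int_{e_j}|\partial_sv_\rho|\dd s\leq C\ell_j$ for every $\rho$. Indeed, the pairs $x\in e_j$, $y\in\partial\p\setminus e_j$ with $|x-y|<\rho$ have measure at most $C\rho\min\{\rho,\ell_j\}$. For such pairs the sine in \eqref{eq:dv} is at most $C(\rho+\ell_j)$, by \eqref{eq:turn}. Consequently $\osc_{e_j}v\leq C\ell_j$, and \eqref{eq:flags} gives
\[
|\log(t_{j+1}/t_j)|+|\log(\ell_{j+1}/\ell_j)|\leq C\ell_j .
\]
Summing, we obtain
\begin{equation}\label{eq:uniform}
\ell_j\asymp\beta_j\asymp h,\qquad|\ell_{j+1}-\ell_j|\leq Ch^2 .
\end{equation}

\step{Step 2: the limit is a disk.} We may assume that $\p\to\Omega$, that $\sigma$ converges, and that $\mathfrak m$ converges weakly to a measure $\mathfrak m_\infty$ on $[0,4]$. By \eqref{eq:turn}, $|v_\rho-\pi/2|\leq C(\rho+h)$ on $\partial\p$. So, as a function of arclength, $v$ converges uniformly to the continuous function
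\[
\frac\pi2\,\mathfrak m_\infty(\{0\})+\int_{(0,4]}\rho^{-2}|\Omega\cap B_\rho(\cdot)|\dd\mathfrak m_\infty(\rho).
\]
By \eqref{eq:flags}, $\partial\Omega$ is of class $C^2$ and this function is a positive multiple of its curvature. Lemma~\ref{lem:disk}(b) shows that $\Omega$ is a unit disk.

\step{Step 3: the defect and its short-range part.} Since $\p$ is not regular,
\[
D:=h^{-1}\sum_j\bigl(|\ell_j-\ell_{j-1}|+|\beta_{j+1}-\beta_j|\bigr)>0 .
\]
Let $z$ range over the nodes and the midpoints of the intervals $I_j$. For a node put $\chi_z(x)=(1-|x-z|/h)_+^2$. For the midpoint of $I_j$ put $\chi_z(jh+th)=2t(1-t)$ on $I_j$, and $\chi_z=0$ elsewhere. Each $\chi_z$ is even about $z$. The number
\[
d_z:=\int_\T\chi_zV'\dd x
\]
equals $a_j^--a_{j-1}^+$ at the node $jh$, and $a_j^+-a_j^-$ at the midpoint of $I_j$. By \eqref{eq:flags} and \eqref{eq:uniform},
\begin{equation}\label{eq:D}
D\leq C\sum_z|d_z| .
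\end{equation}
Fix a small $\delta>0$, and split \eqref{eq:cake} as $K=K^\sh+K^\lo$, according to whether $\rho\leq\delta$ or $\rho>\delta$. The same superscripts denote the corresponding parts of $v$, $V$ and $d_z$. We claim that, with $C$ independent of $\delta$,
\begin{equation}\label{eq:short}
\sum_z|d_z^\sh|\leq C(\delta+h)D .
\end{equation}

It suffices to treat the kernel $\rho^{-2}\mathbf 1_{\{r<\rho\}}$ with $\rho\leq\delta$. Let $r=|X(x)-X(y)|$ and $J=\det(X'(x),X'(y))$. Let $\bar r,\bar J$ be the same quantities at $(2z-x,2z-y)$. By \eqref{eq:dv}, this kernel contributes to $d_z$ the amount
\[
-\frac1{2\rho^2}\iint\chi_z(x)\bigl(\mathbf 1_{\{r<\rho\}}J+\mathbf 1_{\{\bar r<\rho\}}\bar J\,\bigr)\dd y\dd x .
\]
Only pairs lying in different intervals and satisfying $|x-y|\leq C\rho$ matter. So $x$ ranges over a set of measure at most $C\min\{h,\rho\}$.

Let $D_z$ be the part of the sum defining $D$ which comes from the indices with $|jh-z|\leq C(\rho+h)$. Corresponding lengths and angles on the two reflected arcs differ by at most $hD_z$. Hence
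\[
|J|+|\bar J|\leq C(\rho+h),\qquad|J+\bar J|\leq C(\rho+h)D_z,\qquad|r-\bar r|\leq C\rho D_z .
\]
For small $\delta$, the distance $r$ grows at a rate at least $c$ as $y$ moves away from $x$ in this range. So, for each $x$, the two indicator functions differ on a set of measure at most $C\rho D_z$. The contribution is therefore bounded by
\[
C\rho^{-2}\min\{h,\rho\}\,\rho\,(\rho+h)D_z\leq ChD_z .
\]
Since $\sum_zD_z\leq Ch^{-1}(\rho+h)D$, \eqref{eq:short} follows.

\step{Step 4: the defect tends to zero.} From now on $o(\cdot)$ refers to $N\to\infty$ with $\delta$ fixed. The kernel $K^\lo=\min\{K,K(\delta)\}$ is Lipschitz and nonincreasing on $[0,4)$, and it is bounded by $\delta^{-2}$. Put $k(s)=K^\lo(2|\sin(s/2)|)$. By \eqref{eq:cake}, whenever curves $Y$ converge uniformly to $e^{\ii x}$,
\begin{equation}\label{eq:L1}
\sup_x\int_\T\bigl|K^\lo(|Y(x)-Y(y)|)-k(x-y)\bigr|\dd y\to0 ,
\end{equation}
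uniformly in the kernel. Together with \eqref{eq:dv}, this shows that $\partial_sv^\lo\to0$ uniformly on the boundaries of any sequence of convex polygons converging to a unit disk. Hence $\sum_z|d_z^\lo|\to0$, and \eqref{eq:D} and \eqref{eq:short} give $D\to0$.

\step{Step 5: linearization.} Let $X_*$ parametrize the regular $N$-gon of perimeter $2\pi$ centered at the origin, with $X_*(0)>0$. Move $\p$ so that $X(0)=X_*(0)$ and the sides $e_0$ have the same direction. The numbers $\ell_j$ and $\beta_j$ have mean $h$, so they are all equal to $h(1+O(D))$. On $I_j$ we have
\[
X'=X_*'(1+\lambda)e^{\ii\gamma},\qquad\lambda=\frac{\ell_j}h-1,\qquad\gamma=\sum_{i=1}^j(\beta_i-h).
\]
Thus $\xi:=X-X_*$ satisfies
\begin{equation}\label{eq:xi}
\xi'=X_*'(\lambda+\ii\gamma)+O(D^2).
\end{equation}
Along a subsequence, $\xi/D$ converges uniformly to a Lipschitz map $\xi_\infty=(u+\ii\eta)e^{\ii x}$, with $u,\eta$ real. Also $\gamma/D$ converges uniformly, and $\lambda/D$ converges weakly. By \eqref{eq:xi}, their limits are $\eta-u'$ and $u+\eta'$, respectively. In particular $\int u=0$. Moreover, the step function with values $(\beta_j-\ell_j)/(hD)$ converges weakly to $-u''-u$.

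For $0\leq\theta\leq1$ put $X_\theta=X_*+\theta\xi$. The jumps of $\gamma$ are $O(hD)$, and those of $\lambda$ are $O(h)$ by \eqref{eq:uniform}. Hence $X_\theta$ bounds a convex polygon whose sides and exterior angles are all $h(1+O(D))$. Let $v_\theta$ be its potential for $K^\lo$, and set $V_\theta=v_\theta\circ X_\theta$ and $r_\theta=|X_\theta(x)-X_\theta(y)|$. Then
\begin{equation}\label{eq:var}
\partial_\theta V_\theta(x)=\int_\T K^\lo(r_\theta)\,\bigl(\xi(y)-\xi(x)\bigr)\cdot\nu_\theta(y)\,|X_\theta'(y)|\dd y .
\end{equation}
Let $k_n=\int_\T k(s)\cos ns\dd s$. By \eqref{eq:L1} and \eqref{eq:var}, uniformly in $x$,
\[
V^\lo(x)-V_0(x)=D\Bigl(\int_\T k(x-y)u(y)\dd y-k_1u(x)\Bigr)+o(D).
\]

We now compute in two ways the $n$-th Fourier coefficient, for $|n|\geq2$, of the step function with values $a_j^-/D$. On the one hand, the contribution of $V_0$ to $a_j^-$ does not depend on $j$, and that of $V^\sh$ has oscillation at most $C(\delta+h)D$ by \eqref{eq:short}. On the other hand, by \eqref{eq:flags}, $a_j^-$ equals a constant plus $\sigma(\beta_j-\ell_j)/h+o(D)$. It follows that
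\[
\limsup\bigl|\bigl(\sigma(n^2-1)+k_1-k_n\bigr)\hat u(n)\bigr|\leq C\delta .
\]
The function $k$ is a superposition of indicators of intervals $[-t,t]$ with $t\leq\pi$, and $|\sin nt|\leq|n|\sin t$. So $k_1\geq k_n$. Since $u$ does not depend on $\delta$, we get $\hat u(n)=0$ for $|n|\geq2$. Hence $u$ is the normal component of a constant vector $b$, and
\begin{equation}\label{eq:tangential}
\xi=D\bigl(b+\ii\psi e^{\ii x}\bigr)+o(D),\qquad\gamma=D\psi+o(D)
\end{equation}
uniformly, for a real Lipschitz function $\psi$.

\step{Step 6: the long-range part of the defect.} As in \eqref{eq:var},
\begin{equation}\label{eq:var2}
\partial_\theta V_\theta'(x)=\xi'(x)\cdot\nabla v_\theta(X_\theta(x))+\int_\T\partial_x\bigl(K^\lo(r_\theta)\bigr)\bigl(\xi(y)-\xi(x)\bigr)\cdot\nu_\theta(y)\,|X_\theta'(y)|\dd y .
\end{equation}
The right-hand side is linear in $\xi$ and vanishes on infinitesimal rigid motions. For fixed $x$ and $\theta$, we may therefore replace $\xi$ by
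\[
\zeta(y)=\xi(y)-D\bigl(b+\ii\psi(x)X_\theta(y)\bigr).
\]
By \eqref{eq:xi} and \eqref{eq:tangential}, uniformly in all variables,
\[
\zeta(x)=o(D),\qquad\zeta(y)\cdot\nu_\theta(y)=o(D),\qquad\zeta'(x)=\lambda X_\theta'(x)+o(D).
\]
Here $\lambda=O(D)$, $V_\theta'\to0$ by Step~4, and $|\nabla v_\theta|\leq C\delta^{-2}$. So the first term in \eqref{eq:var2} is $o(D)$. The second is at most
\[
o(D)\int_\T|\partial_xK^\lo(r_\theta)|\dd y .
\]

For fixed $y$, the function $x\mapsto r_\theta$ has at most $C$ intervals of monotonicity. To see this, note that its derivative has the sign of $G(x)=(X_\theta(x)-X_\theta(y))\cdot\tau_\theta(x)$. This function converges uniformly to $\sin(x-y)$, and near $y$ it has the sign of $x-y$. For $|x-y-\pi|\leq1/2$, it increases by $h(1+o(1))$ along each side and drops by at least $3h/2$ at each vertex. So in that range it can change sign only on a bounded number of consecutive sides.

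It follows that $\int_\T|\partial_xK^\lo(r_\theta)|\dd x\leq C\delta^{-2}$ for every $y$. Since $\int\chi_zV_0'=0$ by symmetry, and $\sum_z\chi_z\leq2$, we conclude that
\[
\sum_z|d_z^\lo|\leq2\int_0^1\!\!\int_\T|\partial_\theta V_\theta'|\dd x\dd\theta=o(D).
\]
With \eqref{eq:D} and \eqref{eq:short} this gives $D\leq C\delta D+o(D)$. For small $\delta$ this contradicts $D>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
A nonconvex polygon is strictly contained in a dilate of its convex hull with the same perimeter, and this dilate has larger energy. So it suffices to consider convex polygons with at most $N$ sides. Among them a maximizer exists by compactness, since segments have zero energy.

Suppose that a maximizer has fewer than $N$ sides, and push the midpoint of one side outward by $t$. The energy grows by an amount of order $t$, and the perimeter by $O(t^2)$. Rescaling to the original perimeter costs only $O(t^2)$, because $\nl(\lambda E)\geq\lambda^4\nl(E)$ for $\lambda\leq1$. This contradicts maximality.

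Every maximizer thus has $N$ sides and satisfies \eqref{eq:per}. It is regular by Theorem~\ref{thm3}.
\end{proof}

\appendix
\section{The inequality for two adjacent arcs}\label{app}

We use the functions $a,b,T,\omega$ from the proof of Proposition~\ref{prop:coercive}.

\begin{lemma}\label{lem:elem}
Let $0<y<x$ with $x^2\leq70y^2$, and write $[f]=f(x)-f(y)$. Then
\[
\frac{[a-b]^2}{T(x)+T(y)}\leq\frac{[a+b]^2}{\omega(x)+\omega(y)} .
\]
\end{lemma}

\begin{proof}
Let $B(t)=\sqrt{t^2+9/4}-3/2$, so that $t^2=B(B+3)$. We first show that $B'\leq b'\leq a'$. With $z=2t$, this reads
\[
\frac z{\sqrt{z^2+9}}\leq\frac{\sinh z-z}{\cosh z-1}\leq\frac z3 .
\]
The right inequality follows by comparing Taylor coefficients. The left one is equivalent to
\[
9(\sinh z-z)^2\geq z^2\bigl(2z\sinh z-2\cosh z+2-z^2\bigr).
\]
Both sides are series in $z^{2n+2}$, $n\geq2$. Comparing coefficients, it suffices that
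\[
9\bigl(2^{2n+1}-4n-4\bigr)\geq(4n-2)(2n+1)(2n+2).
\]
Equality holds for $n=2$. When $n$ increases by one, the left-hand side is multiplied by more than $4$ and the right-hand side by less than $4$.

Put $B_1=B(x)$, $B_2=B(y)$ and $S=B_1+B_2$. Then $[a]=[B](S+3)/3$ and $[B]\leq[b]\leq[a]$, whence
\[
[a+b]\geq(1+6/S)\,[a-b]\geq0 .
\]
Next, $\omega=T(1+1/b)$, where $T$ is increasing, $1/b$ is decreasing, and $b\geq B$. Therefore
\[
\frac{\omega(x)+\omega(y)}{T(x)+T(y)}\leq1+\frac12\Bigl(\frac1{B_1}+\frac1{B_2}\Bigr)=1+\frac S{2B_1B_2}.
\]
It remains to check that the last expression is at most $(1+6/S)^2$, that is,
\[
\frac{S^2}{B_1B_2}\leq24+\frac{72}S .
\]
With $q=B_1/B_2>1$ the left-hand side is at most $q+3$, so it is enough to show that $(q-21)S\leq72$. We may assume $q>21$. The hypothesis $x^2\leq70y^2$ says that $B_1(q-70/q)\leq210-3q$. As $q-70/q\geq5q/6$ and $S\leq22B_1/21$, we obtain
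\[
(q-21)S\leq\frac{22}{21}\cdot\frac65\Bigl(273-3q-\frac{4410}q\Bigr)\leq\frac{44}{35}\bigl(273-2\sqrt{13230}\bigr)<\frac{44}{35}\cdot43<72 .\qedhere
\]
\end{proof}

\end{document}
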